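\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Simplex Counts in Random Connection Hypergraphs via Add-One Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the normal and stable limit theorems for simplex counts in the random connection hypergraph model of Brun, Hirsch, Juh\'asz and Otto.
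No covariance is computed.
We estimate the number of simplices created by one additional point and apply a Poincar\'e inequality, which in the heavy-tailed regime reduces the count to a linear functional of the Poisson processes.
The argument covers all mark exponents $\gamma<1$ and $\gamma'<1/(m+1)$, and shows that the type of limit of the $m$-simplex count is decided by $\max\{\gamma,(m+1)\gamma'\}$.
As a consequence, the original statement needs a correction on part of its parameter range.
We prove it wherever it is true and disprove it elsewhere.
\end{abstract}

\maketitle
\subsection*{Keywords} Poisson point process; hypergraph; simplex count; Poincar\'e inequality; stable limit

\section{Introduction}\label{sec:int}

Many real networks contain both hubs and tightly knit groups.
The age-dependent random connection model (ADRCM) \cite{GGLM} produces the two features by giving each vertex a location and a heavy-tailed weight.
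To describe interactions within groups, such as the joint authorship of a document, Brun, Hirsch, Juh\'asz and Otto \cite{BHJO} introduced a bipartite relative, the \emph{random connection hypergraph model (RCHM)}.
Their central limit result, \cite[Theorem~2.6]{BHJO}, concerns the number of $m$-simplices in a growing window.
It asserts a normal limit when the weights of the authors have finite variance, and a stable limit when their tails are heavier.

The proof in \cite{BHJO} extends the treatment of edge counts in the ADRCM by Hirsch and Juh\'asz \cite{HJ}.
It conditions on the documents, expands the count as a $U$-statistic, and derives five moment and covariance bounds.
In the stable regime, it then truncates the marks, replaces the contribution of each hub by its mean, and de-Poissonizes.
Hirsch and Owada \cite{HO} obtain stable limits for tree and clique counts in the ADRCM from expectation and variance asymptotics at a hub.
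Normal approximation in that model is studied in \cite{HLO}, and functional limits for edge counts in a dynamic RCHM in \cite{HJJ}.

We work instead with the \emph{add-one cost}, the change in the count caused by one extra point.
This quantity is easy to bound, because every new simplex lies in the neighborhood of a single document.
Our contributions are the following.
\begin{itemize}
\item
One moment bound for the add-one cost replaces all the covariance computations.
Together with the Poincar\'e inequality and association, it gives the normal limit in a few lines.
\item
For the stable limit, we subtract a linear functional with asymptotically the same add-one cost, and the Poincar\'e inequality shows that the difference is negligible.
The only further input is a law of large numbers for the cost of a hub, with no rate.
It includes the asymptotics of the mean cost, which any proof by comparison with independent weights needs and which is not derived in \cite{BHJO}.
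\item
The proof treats authors and documents alike, and so reveals that one large document can dominate the count.
For this reason, \cite[Theorem~2.6]{BHJO} is false on part of its stated range.
We determine exactly where it holds, and find the correct limit on the rest of that range and beyond.
\end{itemize}

Several ideas are borrowed.
The use of association and of Newman's theorem \cite{New}, and the separation of low from high marks, come from \cite{BHJO,HJ}.
The principle that the contribution of a hub concentrates underlies \cite{BHJO,HJ,HO}.
Approximation by a linear statistic goes back to the projection method of H\'ajek \cite{Haj}, and the $L^r$ form of the Poincar\'e inequality is taken from Trauthwein \cite{Tra}.
No result of \cite{BHJO} is used, and we do not revisit its theorems on degrees and Betti numbers.

Section~\ref{sec:mod} recalls the model and states the results.
Section~\ref{sec:simp} derives the limits of simplex counts from two lemmas, which are proved in Section~\ref{sec:lem}.
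Section~\ref{sec:edge} deals with edge counts.

\section{Model and main results}\label{sec:mod}

Fix $0<\gamma,\gamma'<1$ and $\beta,\lambda,\lambda'>0$.
A point of $\mathbb S:=\R\times(0,1]$ consists of a \emph{location} and a \emph{mark}, and we put $\mathbb S_n:=[0,n]\times(0,1]$.
The \emph{authors} $\PP$ and the \emph{documents} $\PP'$ are independent homogeneous Poisson processes on $\mathbb S$ with intensities $\lambda$ and $\lambda'$.
An author $p=(y,u)$ and a document $p'=(z,w)$ are \emph{connected}, written $p\sim p'$, if
\[ |y-z|\le\beta u^{-\gamma}w^{-\gamma'}. \]
Let $\deg(p)$ be the number of neighbors of $p$ in $\PP'$, and $\deg(p')$ the number of neighbors of $p'$ in $\PP$.
For fixed $p$ and $p'$, these are Poisson variables with means
\begin{equation}\label{eq:deg}
d_1u^{-\gamma}\quad\text{and}\quad d_2w^{-\gamma'},\qquad\text{where}\quad d_1:=\frac{2\beta\lambda'}{1-\gamma'},\quad d_2:=\frac{2\beta\lambda}{1-\gamma}.
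\end{equation}

An \emph{$m$-simplex} is a set of $m+1$ points of $\PP$ with a common neighbor in $\PP'$.
Any such neighbor is a \emph{witness} of the simplex.
The \emph{center} of a simplex is the location of its vertex of lowest mark, which is almost surely unique.
We write $\Sigma_m$ for the set of $m$-simplices, and $S_{n,m}$ for the number of those with center in $[0,n]$.
As in the proof given in \cite[Section~7]{BHJO}, we take $m\ge1$.

It turns out that an extra author of mark $u$ creates about $u^{-g_1}$ simplices and an extra document of mark $u$ about $u^{-g_2}$, where
\[ g_1:=\gamma,\qquad g_2:=(m+1)\gamma'. \]
The larger exponent $\rho:=\max\{g_1,g_2\}$ governs the fluctuations.

\begin{theorem}[Limits of simplex counts]\label{thm:simp}
Let $m\ge1$ and $\gamma'<1/(m+1)$.
Then there are constants $\sigma^2,\Lambda\in(0,\infty)$ such that, in distribution as $n\to\infty$:
\begin{enumerate}[label=(\alph*)]
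\item If $\rho<1/2$, then $n^{-1/2}(S_{n,m}-\E S_{n,m})\to\mathcal N(0,\sigma^2)$.
\item If $\rho>1/2$, then $n^{-\rho}(S_{n,m}-\E S_{n,m})\to\mathcal S_\alpha$, where $\alpha:=1/\rho$ and $\mathcal S_\alpha$ is the $\alpha$-stable variable with
\[ \E e^{it\mathcal S_\alpha}=\exp\Big(\Lambda\int_0^\infty(e^{itv}-1-itv)\,\alpha v^{-1-\alpha}\dd v\Big). \]
\item If $\rho=1/2$, then $(n\log n)^{-1/2}(S_{n,m}-\E S_{n,m})\to\mathcal N(0,\Lambda)$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~2.6]{BHJO}, it is assumed that $\gamma'<1/(2m+1)$.
A normal limit at scale $n^{1/2}$ is asserted for $\gamma<1/2$, and a $1/\gamma$-stable limit at scale $n^\gamma$ for $\gamma>1/2$.
Since the limits in Theorem~\ref{thm:simp} have no atoms, it decides these assertions at every parameter value.

\begin{corollary}[Exact range of the original statement]\label{cor:range}
Let $m\ge1$ and $\gamma'<1/(2m+1)$.
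\begin{enumerate}[label=(\alph*)]
\item Let $\gamma<1/2$. Then $n^{-1/2}(S_{n,m}-\E S_{n,m})$ has a nondegenerate normal limit if $\gamma'<1/(2m+2)$, and is not tight otherwise.
\item Let $\gamma>1/2$. Then $n^{-\gamma}(S_{n,m}-\E S_{n,m})$ has a nondegenerate $1/\gamma$-stable limit if $\gamma'\le\gamma/(m+1)$, and is not tight otherwise.
\end{enumerate}
\end{corollary}

The failure has a simple cause.
The lowest mark of a document in $\mathbb S_n$ is of order $1/n$.
This document has about $n^{\gamma'}$ authors and so witnesses about $n^{(m+1)\gamma'}$ simplices.
For $m=1$ and $\gamma'=0.3<1/3$, this is $n^{0.6}$, which exceeds the asserted scale whenever $\gamma<0.6$.
In \cite{BHJO}, the missing hypothesis enters in the proof of Lemma~7.1(e), where Lemma~6.1 is applied with $2m+1$ integration points and therefore requires $\gamma'<1/(2m+2)$.
Under that condition, Corollary~\ref{cor:range} confirms both assertions.
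Theorem~\ref{thm:simp} also proves, for $\gamma'<1/3$, the conjecture in \cite[Section~8]{BHJO} that triangle counts have stable limits for every $\gamma$ once $\gamma'>1/5$.

The same proof applies to the bipartite edge count $S_n:=\sum_{p\in\PP\cap\mathbb S_n}\deg(p)$.
The next result contains \cite[Theorem~2.5]{BHJO}, which is the case $\gamma'<1/3$, $\gamma\ne1/2$.

\begin{theorem}[Limits of edge counts]\label{thm:edge}
For all $0<\gamma,\gamma'<1$, the conclusions of Theorem~\ref{thm:simp} hold for $S_n$ with $\rho:=\max\{\gamma,\gamma'\}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:simp}}\label{sec:simp}

We merge $\PP$ and $\PP'$ into one Poisson process $\eta$ on $\mathbb S\times\{1,2\}$.
A point $x=(y,u,j)$ is an author if $j=1$ and a document if $j=2$.
The intensity measure is $\mu(\mathrm dx)=\lambda_j\dd y\dd u$, with $\lambda_1:=\lambda$ and $\lambda_2:=\lambda'$.
The letter $C$ denotes constants that do not depend on $n$ or on any mark.

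Write $D_xF:=F(\eta+\delta_x)-F(\eta)$.
For every integrable functional $F$ of a Poisson process with $\sigma$-finite intensity measure $\mu$, the Poincar\'e inequality \cite[Section~1.2]{Tra} gives
\begin{equation}\label{eq:poi}
\E|F-\E F|^r\le2\int\E|D_xF|^r\,\mu(\mathrm dx),\qquad 1\le r\le2.
\end{equation}
(It suffices to know this for bounded $F$, since truncation does not increase $|D_xF|$.)

Inserting a point neither destroys a simplex nor moves its center.
Let $N_j(u)$ be the total number of $m$-simplices created by inserting $(0,u,j)$.
By stationarity, $D_{(y,u,j)}S_{n,m}$ is distributed as the number $M(y)$ of these simplices with center in $[-y,n-y]$.
Since $0\le M(y)\le N_j(u)$ and $\int M(y)\dd y=nN_j(u)$,
\begin{equation}\label{eq:shift}
\int_\R\E\big[(D_{(y,u,j)}S_{n,m})^r\big]\dd y\le n\,\E[N_j(u)^r]\qquad\text{for $r\ge1$, with equality if $r=1$.}
\end{equation}

All that we need to know about the geometry is contained in two lemmas, whose proofs are postponed to Section~\ref{sec:lem}.
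Put $r_*:=(1-\gamma')/(m\gamma')$.
The hypothesis $g_2<1$ is equivalent to $r_*>1/g_2$, so that
\[ r_*>1/\rho>1. \]

\begin{lemma}[Moments of the add-one cost]\label{lem:mom}
If $1\le r<r_*$ and $j\in\{1,2\}$, then $\E[N_j(u)^r]\le Cu^{-rg_j}$.
\end{lemma}

\begin{lemma}[Law of large numbers for hubs]\label{lem:lln}
There are $\kappa_1,\kappa_2\in(0,\infty)$ such that, for $1\le r<r_*$ and $j\in\{1,2\}$,
\[ \eps_{r,j}(n,u):=\frac1n\int_\R\E\big|u^{g_j}D_{(y,u,j)}S_{n,m}-\kappa_j\one_{[0,n]}(y)\big|^r\dd y \]
is bounded in $(n,u)$, and $\eps_{r,j}(n,u_n)\to0$ whenever $u_n\to0$ and $\inf_nnu_n>0$.
\end{lemma}

Counting each simplex at its vertex of lowest mark, we see from the Mecke formula \cite[Theorem~4.1]{LP} and Lemma~\ref{lem:mom} that $\E S_{n,m}\le\lambda n\int_0^1\E N_1(u)\dd u<\infty$.
Thus \eqref{eq:poi} applies to $S_{n,m}$.
We may also take $n$ to be an integer, because $\E[S_{n,m}-S_{\lfloor n\rfloor,m}]$ is bounded.

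\subsection{Proof of Theorem~\ref{thm:simp}---normal limit}

For associated variables, a linear bound on the variance already implies that the covariances are summable.
Such a bound is immediate from \eqref{eq:poi}.

\begin{proof}[Proof of part (a)]
Here $r_*>2$ and $2g_j<1$.
By \eqref{eq:poi}, \eqref{eq:shift} and Lemma~\ref{lem:mom},
\[ \Var(S_{n,m})\le Cn\sum_{j}\int_0^1u^{-2g_j}\dd u\le Cn. \]
Let $T_k$ count the $m$-simplices with center in $[k-1,k)$.
The $T_k$ form a stationary sequence of square-integrable increasing functions of $\eta$.
By the Harris--FKG inequality \cite[Theorem~20.4]{LP}, such functions are associated, and in particular have nonnegative covariances.
Hence
\[ \frac{\Var(S_{n,m})}n=\Var(T_1)+2\sum_{k=2}^n\Big(1-\frac{k-1}n\Big)\Cov(T_1,T_k)\ \uparrow\ \sigma^2:=\Var(T_1)+2\sum_{k\ge2}\Cov(T_1,T_k), \]
and $\sigma^2<\infty$.
Newman's theorem \cite{New} states that the centered partial sums of a stationary associated sequence with $\sigma^2<\infty$, divided by $\sqrt n$, converge to $\mathcal N(0,\sigma^2)$.
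Finally, $\sigma^2\ge\Var(T_1)>0$, since $T_1$ has positive mean and vanishes when $\PP\cap\mathbb S_1=\varnothing$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simp}---stable limit and boundary case}

Lemma~\ref{lem:lln} says that, at low marks, $S_{n,m}$ has nearly the same add-one cost as
\[ L_n:=\sum_{(y,u,j)\in\eta,\ y\in[0,n]}\kappa_ju^{-g_j}. \]
We show that the two variables have the same fluctuations, and then read off the limit of $L_n$ from its characteristic function.

\begin{proof}[Proof of parts (b) and (c)]
If $\rho>1/2$, put $c_n:=n^\rho$ and choose $r$ with $1/\rho<r<\min\{2,r_*\}$.
If $\rho=1/2$, put $c_n:=\sqrt{n\log n}$ and $r:=2<r_*$.
We may assume that $rg_j<1$ whenever $g_j<\rho$.

\smallskip
\emph{Step 1: the remainder.}
We claim that $R_n:=S_{n,m}-L_n$ satisfies $\E|R_n-\E R_n|=o(c_n)$.
Let $H$ be the set of points with mark at most $1/n$, and let $G:=\E[R_n\mid\eta|_{H^c}]$.
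To bound $R_n-G$, apply \eqref{eq:poi} with exponent $1$ to $\eta|_H$, conditionally on $\eta|_{H^c}$.
To bound $G-\E G$, apply it with exponent $r$ to $\eta|_{H^c}$, and use Jensen's inequality on $D_xG=\E[D_xR_n\mid\eta|_{H^c}]$.
This gives
\begin{equation}\label{eq:split}
\E|R_n-\E R_n|\le2\int_H\E|D_xR_n|\,\mu(\mathrm dx)+\Big(2\int_{H^c}\E|D_xR_n|^r\,\mu(\mathrm dx)\Big)^{1/r}.
\end{equation}
Since $D_{(y,u,j)}L_n=\kappa_ju^{-g_j}\one_{[0,n]}(y)$, we have, for $q\in\{1,r\}$,
\[ \int_\R\E|D_{(y,u,j)}R_n|^q\dd y=nu^{-qg_j}\eps_{q,j}(n,u)\le nu^{-q\rho}\eps_{q,j}(n,u). \]
Substitute $u=s/n$, or $u=n^{-s}$ in the last line below.
Then Lemma~\ref{lem:lln} and dominated convergence yield
\begin{align*}
n\int_0^{1/n}u^{-\rho}\eps_{1,j}(n,u)\dd u&=n^\rho\int_0^1s^{-\rho}\eps_{1,j}(n,s/n)\dd s=o(c_n),\\
n\int_{1/n}^1u^{-r\rho}\eps_{r,j}(n,u)\dd u&=c_n^r\int_1^ns^{-r\rho}\eps_{r,j}(n,s/n)\dd s=o(c_n^r)&&\text{if }\rho>1/2,\\
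n\int_{1/n}^1u^{-1}\eps_{2,j}(n,u)\dd u&=c_n^2\int_0^1\eps_{2,j}(n,n^{-s})\dd s=o(c_n^2)&&\text{if }\rho=1/2.
\end{align*}
Inserting these bounds into \eqref{eq:split} proves the claim.

\smallskip
\emph{Step 2: the linear part.}
Let $\psi(v):=e^{iv}-1-iv$, and note that $|\psi(v)|\le2\min\{|v|,v^2\}\le2|v|^r$.
The exponential formula for Poisson sums gives
\[ \E e^{it(L_n-\E L_n)/c_n}=\exp(\lambda_1J_1+\lambda_2J_2),\qquad J_j:=n\int_0^1\psi(t\kappa_ju^{-g_j}/c_n)\dd u. \]
If $g_j<\rho$, then $J_j=O(n/c_n^r)\to0$.
If $g_j=\rho>1/2$, then
\[ J_j=\int_0^n\psi(t\kappa_js^{-\rho})\dd s\longrightarrow\kappa_j^\alpha\int_0^\infty\psi(tv)\,\alpha v^{-1-\alpha}\dd v. \]
If $g_j=\rho=1/2$, the range $u\le1/n$ contributes $O(\sqrt n/c_n)\to0$.
On the range $u>1/n$, the argument of $\psi$ tends to zero uniformly, so $\psi(v)\sim-v^2/2$ gives $J_j\to-\kappa_j^2t^2/2$.
Together with Step~1, this proves (b) and (c) with
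\[ \Lambda:=\sum_{j\colon g_j=\rho}\lambda_j\kappa_j^{1/\rho}.\qedhere \]
\end{proof}

\section{Proof of Lemmas~\ref{lem:mom} and~\ref{lem:lln}}\label{sec:lem}

For the moment bound, it is enough to count subsets of the neighborhoods of documents.

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
The means in \eqref{eq:deg} are bounded away from zero.
Hence, for every $q\ge0$, the $q$th moments of $1+\deg(p)$ and $1+\deg(p')$ are at most $Cu^{-q\gamma}$ and $Cw^{-q\gamma'}$.
A new document $p'$ creates at most $\deg(p')^{m+1}$ simplices, which settles the case $j=2$.

A simplex created by the author $p=(0,u)$ consists of $p$ and $m$ other neighbors of some document $p'\sim p$.
By Jensen's inequality,
\[ N_1(u)^r\le\Big(\sum_{p'\in\PP',\,p'\sim p}\deg(p')^m\Big)^r\le\deg(p)^{r-1}\sum_{p'\in\PP',\,p'\sim p}\deg(p')^{rm}. \]
Take the expectation first over $\PP$, on which $\deg(p)$ does not depend, and then over $\PP'$ with the Mecke formula.
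As $(rm+1)\gamma'<1$, we obtain
\[ \E[N_1(u)^r]\le C\,\E\big[(1+\deg(p))^{r-1}\big]\int_0^12\beta u^{-\gamma}w^{-\gamma'}w^{-rm\gamma'}\dd w\le Cu^{-r\gamma}.\qedhere \]
\end{proof}

For the law of large numbers, we follow the proof of Scheff\'e's lemma: it suffices to find the mean of the cost and to bound the cost from below.

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
For any finite $\kappa_j$, boundedness follows from \eqref{eq:shift} and Lemma~\ref{lem:mom}.
By H\"older interpolation between the exponents $1$ and $r'\in(r,r_*)$, it remains to prove convergence for $r=1$.
Write $u=u_n$, and let $Y$ be uniform on $[0,1]$ and independent of $\eta$.
The identity $|a-b|=a-b+2(b-a)^+$ and the equality in \eqref{eq:shift} give
\[ \eps_{1,j}(n,u)=\big(u^{g_j}\E N_j(u)-\kappa_j\big)+2\,\E\big[(\kappa_j-u^{g_j}D_{(nY,u,j)}S_{n,m})^+\big]. \]
Thus we have to show that
\[ \text{(A)}\quad\limsup_{n\to\infty}u^{g_j}\E N_j(u)\le\kappa_j,\qquad\qquad\text{(B)}\quad\E\big[(\kappa_j-u^{g_j}D_{(nY,u,j)}S_{n,m})^+\big]\to0. \]

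\smallskip
\emph{Authors, proof of (A).}
Inserting the author $(y,u)$ turns $\tau\in\Sigma_{m-1}$ into an $m$-simplex exactly when $y$ belongs to
\[ I_\tau(u):=\bigcup_{(z,w)\text{ witness of }\tau}\big[z-\beta u^{-\gamma}w^{-\gamma'},\,z+\beta u^{-\gamma}w^{-\gamma'}\big]. \]
This union is finite, because all degrees are.
Let $(z_\tau,w_\tau)$ be the witness of lowest mark, put $\ell_\tau:=\beta w_\tau^{-\gamma'}$, and let $\Sigma^*:=\{\tau\in\Sigma_{m-1}\colon z_\tau\in[0,1)\}$.
Averaging over $y\in[0,1)$, and then shifting each $\tau$ by $-\lfloor z_\tau\rfloor$, we get from stationarity that
\[ \E N_1(u)=\E\sum_{\tau\in\Sigma_{m-1}}|I_\tau(u)\cap[0,1)|=\E\sum_{\tau\in\Sigma^*}|I_\tau(u)|. \]
As $u\to0$, the intervals grow about fixed midpoints, so $u^\gamma|I_\tau(u)|\to2\ell_\tau$.
Moreover, $u^\gamma|I_\tau(u)|\le|I_\tau(1)|$, since $I_\tau(u)$ is covered by the components of $I_\tau(1)$, each dilated by $u^{-\gamma}$ about its midpoint.
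Since $\E N_1(1)<\infty$, dominated convergence gives
\[ u^\gamma\,\E N_1(u)\longrightarrow\kappa_1:=2\,\E\sum_{\tau\in\Sigma^*}\ell_\tau\in(0,\infty). \]

\smallskip
\emph{Authors, proof of (B).}
Let $N^\circ(u)$ count the simplices created by $(0,u,1)$ in which this point has the lowest mark.
For $y\in[0,n]$, the cost $D_{(y,u,1)}S_{n,m}$ stochastically dominates $N^\circ(u)$.
So it suffices to show that $\liminf_{u\to0}u^\gamma N^\circ(u)\ge\kappa_1$ almost surely.

Fix $\delta>0$.
Let $A_k$ consist of those $\tau\in\Sigma_{m-1}$ for which $k\delta\le\ell_\tau<(k+1)\delta$ and all vertices have marks above $\delta$.
For $u<\delta$,
\[ N^\circ(u)\ge\sum_{k\ge1}\#\{\tau\in A_k\colon|z_\tau|\le k\delta u^{-\gamma}\}. \]
Each point process $\sum_{\tau\in A_k}\delta_{z_\tau}$ has finite intensity and is a translation-covariant function of $\eta$, hence ergodic.
By the ergodic theorem and Fatou's lemma, almost surely,
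\[ \liminf_{u\to0}u^\gamma N^\circ(u)\ge\sum_{k\ge1}2k\delta\,\E\#(A_k\cap\Sigma^*). \]
The right-hand side tends to $\kappa_1$ as $\delta\to0$, by dominated convergence.

\smallskip
\emph{Documents.}
Put $b:=u^{-\gamma'}$ and $\kappa_2:=d_2^{m+1}/(m+1)!$.
Our assumptions on $u_n$ give $b\to\infty$ and $b/n\to0$.
The degree $K$ of the document $(nY,u)$ is Poisson with mean $d_2b$.
Therefore $u^{g_2}\binom K{m+1}$ has mean $\kappa_2$ and converges to $\kappa_2$ in probability.
Since at most $\binom K{m+1}$ simplices are created, (A) follows.

For (B), it remains to show that the expected number of $(m+1)$-sets of neighbors that are not counted by $D_{(nY,u,2)}S_{n,m}$ is $o(u^{-g_2})$.
The neighbors can be represented as $(nY+bX_i,U_i)$, $i\le K$, where the $(X_i,U_i)$ are i.i.d.\ uniform on $\{(x,v)\in\mathbb S\colon|x|\le\beta v^{-\gamma}\}$ and independent of $(K,Y,\PP')$.
The expected number in question is thus $\kappa_2u^{-g_2}\pi_n$, where $\pi_n$ is the probability that the set with indices $1,\dots,m+1$ is not counted.
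In that event, its center lies outside $[0,n]$ or it was a simplex already.
By the stationarity of $\PP'$,
\begin{align*}
\pi_n\le{}&(m+1)\,\mathbb P\big(Y+bX_1/n\notin[0,1]\big)\\
&+\mathbb P\big((0,U_1)\text{ and }(b(X_2-X_1),U_2)\text{ have a common neighbor in }\PP'\big).
\end{align*}
The first term tends to zero because $b/n\to0$.
So does the second, because $(0,U_1)$ has finitely many neighbors and $b|X_2-X_1|\to\infty$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}

Section~\ref{sec:simp} uses only that we count a nontrivial stationary family of centered objects which grows with $\eta$, together with the two lemmas.
We check the lemmas for edges.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Center each edge at its author, and set $g_1:=\gamma$, $g_2:=\gamma'$, $\kappa_j:=d_j$ and $r_*:=\infty$.
The number $N_j(u)$ of new edges is the degree of the inserted point, which is Poisson with mean $\kappa_ju^{-g_j}$.
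This gives Lemma~\ref{lem:mom} and (A), and shows that $u^{g_j}N_j(u)\to\kappa_j$ in probability.
For an author in $\mathbb S_n$, all new edges are counted.
For a document at location $nY$, each is counted except with probability $\mathbb P(Y+bX_1/n\notin[0,1])\to0$.
Hence (B) holds as well, and with it Lemma~\ref{lem:lln}.
\end{proof}

\end{document}
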